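# Explicit stick-breaking for every Gibbs-type law of index 0 < α < 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** James (2013) gave an explicit size-biased stick-breaking representation for mixtures of normalized generalized gamma processes. We give one for every α-stable Poisson–Kingman law, including the extreme laws PD(α|t), for all 0 < α < 1 and t > 0. After one initial draw, the sticks are elementary functions of a gamma random walk and of an angle that is updated only (½+o(1)) log n times during the first n sticks. The same process, read on another time grid, gives the Mittag-Leffler chain from every starting point. For rational α we also give an algebraic construction with a fixed number of i.i.d. gamma variables per stick. At α = ½ it is the Aldous–Pitman formula. Finally, we prove that a semialgebraic formula in t and gamma variables alone exists only for α = ½.

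## 1. The problem and previous results

Fix 0 < α < 1 and put β = 1−α. Let f be the positive stable density with Laplace transform $e^{-\lambda^\alpha}$. It is positive and real analytic on (0,∞). Gamma variables have scale 1.

PD(α|t) is the law of the ranked, normalized jumps of the stable subordinator on [0,1], conditioned to have total t. The mixtures $\int \mathrm{PD}(\alpha|t)\,\nu(dt)$ are exactly the Gibbs-type laws of index α [GP, P].

By [PPY], the masses of PD(α|t) in size-biased order are
$$\tilde P_n=(1-W_n)W_1\cdots W_{n-1},\qquad W_n=D_n/D_{n-1}.$$
Here the *deletion chain* D is the Markov chain started at t with
$$\mathbb P(W_n\in dw\mid D_{n-1}=s)=\frac{\alpha\,s^{-\alpha}}{\Gamma(\beta)}(1-w)^{-\alpha}\frac{f(ws)}{f(s)}\,dw,\quad 0<w<1. \tag{1}$$

James [J13, §6] also studies the *Mittag-Leffler chain* $\hat D$, which governs a dual pair of coagulation and fragmentation operations. With $V_n=(\hat D_n/\hat D_{n-1})^\alpha$, its transitions are
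$$\mathbb P(V_n\in dv\mid \hat D_{n-1}=s)=\frac{\alpha}{\Gamma(\beta/\alpha)}(1-v)^{\beta/\alpha-1}\frac{f(v^{1/\alpha}s)}{sf(s)}\,dv,\quad 0<v<1. \tag{2}$$

The problem is to build these chains explicitly from standard independent variables. Beyond the Pitman–Yor family [PPY], the best results I know are the following.

* **All mixing laws, α = ½.** Aldous and Pitman [AP] show that $1/D_n=1/t+4(g_1+\dots+g_n)$, with $g_i$ i.i.d. Gamma(½). Cerquetti [Ce] revisited this in 2026 and noted that the Brownian construction does not extend to other α.
* **All α, special mixing laws.** The main theorem of [J13] treats ν = hf with $h(t)=\mathbb E\,e^{\zeta-t\zeta^{1/\alpha}}$, that is, with h completely monotone. It gives
 $$1-W_n=b_n\big[1-(\zeta_{n-1}/\zeta_n)^{1/\alpha}\big],$$
 where the $b_n$ are i.i.d. Beta(β,α) and $(\zeta_n)$ is an independent exponential random walk started at ζ. That paper also treats completely monotone h(t)/t, and the chain $\hat D$ for both classes. The sequel [J19] treats $h(t)\propto t^je^{-\lambda t}$. See also [F+] for normalized subordinators. None of these classes contains PD(α|t).
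* **All mixing laws, rational α ≤ ½.** Favaro, Lomeli, Nipoti and Teh [FLNT] describe each stick, conditionally on the total mass and the previous sticks, through transformed beta and gamma laws.
* **Rejection sampling.** The density (1) is also a conditional undershoot density of a stable subordinator. Exact rejection samplers for it are given in [GLM, Ch]. Using them requires a new rejection sample for every stick.

Theorem 1 removes the restrictions on α and ν together, for both chains. It suffices to treat fixed t, since for general ν one first draws t from ν.

## 2. Results

### 2.1 Every α and every t

For 0 < u < π and y > 0, define
$$\ell(u)=\alpha\log\frac{\sin\alpha u}{\alpha}+\beta\log\frac{\sin\beta u}{\beta}-\log\sin u,$$
$$k(y)=\frac1{e^y-1}-\frac1{e^{y/\alpha}-1}-\frac1{e^{y/\beta}-1},\qquad x_t(u)=\beta(\alpha/t)^{\alpha/\beta}e^{\ell(u)/\beta}.$$
Lemma 1 shows that ℓ′ > 0 and 0 < k < ½.

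Take the following independent ingredients:

* an angle $\Theta_0\in(0,\pi)$ with density proportional to $x_t(u)e^{-x_t(u)}$;
* a standard gamma process G, so that G(s) ~ Gamma(s);
* i.i.d. standard exponentials $E_j$, and i.i.d. uniforms $\xi_j,\eta_j$ on (0,1).

The initial angle can be drawn by accepting a uniform u with probability $x_t(u)e^{1-x_t(u)}$. Put $\sigma_0=0$ and
$$\sigma_j=\sigma_{j-1}+\frac{2E_j}{\Theta_{j-1}\ell'(\Theta_{j-1})},\qquad
\Theta_j=\begin{cases}\xi_j\Theta_{j-1}&\text{if }\eta_j\le 2k\big(\ell(\Theta_{j-1})-\ell(\xi_j\Theta_{j-1})\big),\\ \Theta_{j-1}&\text{otherwise.}\end{cases} \tag{3}$$
For real q ≥ 0 let $N(q)=\max\{j:\sigma_j\le q\}$, and set
$$U_q=\Theta_{N(q)},\qquad X_q=x_t(\Theta_0)+G(\beta q),\qquad T_q=\alpha\Big(\frac{\beta}{X_q}\Big)^{\beta/\alpha}e^{\ell(U_q)/\alpha}. \tag{4}$$
Then $T_0=t$. Given $\Theta_0$, the processes X and U are independent. Write $\mathbb P_t$ for the law of this construction.

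**Theorem 1.** *For every 0 < α < 1 and every t > 0, the following hold.*

*(a) $(T_n)_{n\ge0}$ is the deletion chain started at t. Thus the size-biased sticks of PD(α|t) are, jointly in n,*
$$\boxed{\,W_n=\Big(\frac{X_{n-1}}{X_n}\Big)^{\beta/\alpha}\exp\Big(-\frac{\ell(U_{n-1})-\ell(U_n)}{\alpha}\Big),\,} \tag{5}$$
*where the increments $X_n-X_{n-1}$ are i.i.d. Gamma(1−α).*

*(b) $(T_{n/\alpha})_{n\ge0}$ is the Mittag-Leffler chain started at t. Moreover, $(T_q)_{q\ge0}$ is a time-homogeneous Markov process. So the kernels of the two chains belong to one semigroup.*

*(c) Almost surely N(q) is finite for all q, and as q → ∞,*
$$N(q)/\log q\to\tfrac12,\qquad q\,\ell(U_q)=O(\log q).$$
*In particular, the exponential factor in (5) equals 1 for all but at most (½+o(1)) log n of the first n sticks.*

The construction involves no evaluation of f, no integration and no inversion of a function.

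### 2.2 Rational α

Let α = p/m in lowest terms, and put d = m−p and K = (m−1)p. Note that K ≥ d. From positive numbers $g_1,g_2,\dots$ form d interlaced walks
$$H_N=g_N\quad(1\le N\le d),\qquad H_N=H_{N-d}+g_N\quad(N>d),$$
and define
$$Y_N=\left(\frac{p^p}{m^m}\,\frac{\prod_{i=1}^{p-1}H_{N+im}}{\prod_{j=1}^{m-1}H_{N+jp}}\right)^{1/p},\qquad N\ge0. \tag{6}$$
The value $Y_0=r(g_1,\dots,g_K)$ depends only on the first K numbers, and r is homogeneous of degree −β/α.

Put $a_N=\min(N,d)/(mp)$ and $a=a_1+\dots+a_K$. For δ in the simplex, put $s_t(\delta)=(r(\delta)/t)^{\alpha/\beta}$.

**Theorem 2.** *Draw Δ from the Dirichlet$(a_1,\dots,a_K)$ law reweighted by the bounded function $s_t^{\,a}e^{-s_t}$. Set $(g_1,\dots,g_K)=s_t(\Delta)\Delta$. Independently, let $g_N$, N > K, be i.i.d. Gamma(β/p). Then $(Y_{np})_{n\ge0}$ is the deletion chain started at t, and $(Y_{nm})_{n\ge0}$ is the Mittag-Leffler chain started at t. In particular, the sticks of PD(α|t) are*
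$$\boxed{\,W_n=\prod_{i=0}^{p-1}\Big(\frac{H_{np+im}}{H_{np+im+d}}\Big)^{1/p}.\,}$$

Each new stick uses p new gamma variables. Three examples follow.

* For α = ½, $H_1=1/(4t)$ is deterministic and $D_n=1/(4H_{n+1})$. This is the Aldous–Pitman formula.
* For α = ⅓, $D_n=1/(27H_{n+1}H_{n+2})$ and $W_n=H_n/H_{n+2}$.
* For α = ⅔, there is a single walk, and $D_n^2=4H_{2n+3}/(27H_{2n+2}H_{2n+4})$.

### 2.3 The initial draw

For α ≠ ½, Theorem 2 begins with a draw whose law depends on t. No algebraic construction can do without such a draw.

A function is *semialgebraic* if its graph is a finite Boolean combination of polynomial inequalities. This covers all formulas made from arithmetic operations, rational powers and finitely many comparisons. Beta, uniform and normal variables are semialgebraic functions of independent gamma variables.

**Theorem 3.** *Let $I\subset(0,\infty)$ be a nonempty open interval. Let $\gamma_1,\dots,\gamma_n$ be independent gamma variables with fixed shapes, and let Φ be semialgebraic. Suppose that, for every t ∈ I, $\Phi(t,\gamma_1,\dots,\gamma_n)$ has the law of $W_1$ under PD(α|t). Then α = ½.*

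For irrational α, the number of steps of (3) used by a given stick is random. I do not claim a deterministic bound on it, or running times that are uniform in t and α.

### 2.4 Known facts and ideas used

**(K1)** [PPY; J13, Prop. 7.1]. If $D_0$ has density f, then $W_1,\dots,W_n,D_n$ are independent, $W_j\sim\mathrm{Beta}(j\alpha,\beta)$, and $D_n$ has density proportional to $s^{-n\alpha}f(s)$.

**(K2)** [J13, Prop. 6.1]. If $\hat D_0$ has density f, then $V_1,\dots,V_n,\hat D_n$ are independent, $V_j\sim\mathrm{Beta}(1+(j-1)/\alpha,\ \beta/\alpha)$, and $\hat D_n$ has density proportional to $s^{-n}f(s)$.

**(K3)** Kanter's formula [K, Cor. 4.1]. If X is standard exponential and U is independent and uniform on (0,π), then $\alpha(\beta/X)^{\beta/\alpha}e^{\ell(U)/\alpha}$ has density f. Also [Z],
$$\mu(q):=\int_0^\infty s^{-\alpha q}f(s)\,ds=\frac{\Gamma(1+q)}{\Gamma(1+\alpha q)},\qquad q\ge0.$$

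The infinite divisibility of ℓ(U) is known; see [JS, JJA] and their references. Identity (7) below is the corresponding Steutel integral equation. Lemma 2 applies the size-biased deletion mechanism of [PPY] to ℓ(U) instead of to the stable variable, and (3) is a standard Poisson thinning. For rational α, the factorization of a single stable variable into betas and gammas is classical [Z] and underlies [FLNT].

What is new is an explicit evolution of these factors that produces the whole chain and is unchanged by conditioning on the total mass.

## 3. Three lemmas

**Lemma 1.** *The function ℓ is an increasing bijection from (0,π) to (0,∞). It satisfies uℓ′(u) ≥ 2ℓ(u) > 0, and $u\ell'(u)\sim2\ell(u)\sim\alpha\beta u^2$ as u → 0. Also 0 < k < ½, and k(y) = ½ + O(y) as y → 0.*

*Let ρ be the density of ℓ(U) for uniform U, so that $\rho(\ell(u))=1/(\pi\ell'(u))$. Then*
$$y\rho(y)=\int_0^y k(y-z)\rho(z)\,dz,\qquad y>0. \tag{7}$$

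*Proof.* Euler's product for the sine gives
$$\ell(u)=\sum_{j\ge1}\frac{\zeta(2j)}{j}\big(1-\alpha^{2j+1}-\beta^{2j+1}\big)(u/\pi)^{2j},$$
where ζ is now Riemann's function. All coefficients are positive, and the first term is αβu²/2. From the definition, ℓ(u) → ∞ as u → π. This proves the claims about ℓ.

Let $b(y)=y/(e^y-1)$. Then
$$yk(y)=b(y)-\alpha b(y/\alpha)-\beta b(y/\beta),$$
which is positive because b is strictly decreasing. The function $\tilde b(y)=b(y)+y/2=(y/2)\coth(y/2)$ is strictly increasing, so
$$yk(y)=\tilde b(y)-\alpha\tilde b(y/\alpha)-\beta\tilde b(y/\beta)+y/2<y/2.$$
The expansion of k follows from $1/(e^y-1)=1/y-1/2+O(y)$.

By (K3),
$$\varphi(q):=\int_0^\infty e^{-qy}\rho(y)\,dy=\frac{(\alpha^\alpha\beta^\beta)^q\,\Gamma(1+q)}{\Gamma(1+\alpha q)\Gamma(1+\beta q)}.$$
Binet's formula for ψ = Γ′/Γ gives, for c, q > 0,
$$c\,\psi(1+cq)=c\log(cq)+\int_0^\infty\Big(\frac cy-\frac1{e^{y/c}-1}\Big)e^{-qy}\,dy.$$
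Apply this with c = α, β and 1. In −φ′/φ the logarithms and the terms c/y cancel, leaving
$$-\varphi'(q)=\varphi(q)\int_0^\infty k(y)e^{-qy}\,dy.$$
Uniqueness of Laplace transforms gives (7) almost everywhere. With y = ℓ(u), it reads
$$\frac{\ell(u)}{\ell'(u)}=\int_0^u k(\ell(u)-\ell(v))\,dv.$$
Both sides are continuous in u, so (7) holds everywhere. ∎

The clock rate in (3) is at most $\Theta_0\ell'(\Theta_0)/2$, since the angles are nonincreasing and uℓ′(u) is increasing. Hence N(q) < ∞ for all q.

Define the *free start* by replacing the pair $(x_t(\Theta_0),\Theta_0)$ with a standard exponential $X_0$ and an independent uniform $\Theta_0$. The dynamics and the formula for $T_q$ are unchanged. By (K3), $T_0$ then has density f.

**Lemma 2.** *Under the free start, for each q ≥ 0, the pair $(X_q,U_q)$ is independent of $(T_s/T_q)_{0\le s\le q}$. Its law is that of $(X_0,U_0)$ reweighted by $T_0^{-\alpha q}/\mu(q)$. In particular, $T_q$ has density $s^{-\alpha q}f(s)/\mu(q)$.*

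*Proof.* By (3), U is a pure jump Markov process. It moves from u into dv, for 0 < v < u, at rate
$$\frac{u\ell'(u)}2\cdot\frac{dv}{u}\cdot2k(\ell(u)-\ell(v))=\ell'(u)\,k(\ell(u)-\ell(v))\,dv.$$
So $L_q=\ell(U_q)$ moves from y into dz, for 0 < z < y, at rate $k(y-z)\rho(z)\rho(y)^{-1}dz$. By (7), its total jump rate at y is y.

Consider a path of L on [0,q] with jump times $s_1<\dots<s_j$ and successive values $y_0>\dots>y_j=z$. Put $\delta_i=y_{i-1}-y_i$. Then
$$\int_0^qL_s\,ds=qz+\sum_{i=1}^j s_i\delta_i.$$
The density of this path is therefore
$$\rho(y_0)\prod_{i=1}^j\frac{k(\delta_i)\rho(y_i)}{\rho(y_{i-1})}\;\exp\Big(-\int_0^qL_s\,ds\Big)
=e^{-qz}\rho(z)\prod_{i=1}^jk(\delta_i)e^{-s_i\delta_i}.$$
This includes the case j = 0. The map $(y_0,\dots,y_j)\mapsto(z,\delta_1,\dots,\delta_j)$ preserves volume and has range $(0,\infty)^{j+1}$. It follows that $L_q$ has density proportional to $e^{-qz}\rho(z)$, and that it is independent of the number, times and sizes of the jumps. So it is independent of $(L_s-L_q)_{s\le q}$.

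By beta–gamma algebra, $X_q$ has density proportional to $x^{\beta q}e^{-x}$ and is independent of $(X_s/X_q)_{s\le q}$. Under the free start, X and L are independent. Since $T_s^{-\alpha}$ is a constant multiple of $X_s^\beta e^{-L_s}$, all the claims follow. ∎

The next lemma passes from the free start to every fixed t.

**Lemma 3.** *Let S ~ Gamma(a), Δ and Ξ be independent. Let $(Z_q)$ be positive measurable functions of (S,Δ,Ξ), each continuous in S, with $Z_0=r(\Delta)S^{-\beta/\alpha}$. Put $s_t=(r/t)^{\alpha/\beta}$. Define $\mathbb Q_t$ by reweighting the law of Δ by $s_t^{\,a}e^{-s_t}$, setting $S=s_t(\Delta)$, and leaving Ξ independent with its original law.*

*Then $\mathbb Q_t$ is a version of the conditional law given $Z_0=t$, and the finite-dimensional laws of Z under $\mathbb Q_t$ are weakly continuous in t.*

*Suppose also that $(Z_{nh})_{n\ge0}$ has the law of D, or of $\hat D$, started from the density f. Then, for every t > 0, under $\mathbb Q_t$ it has the law of that chain started at t.*

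*Proof.* Given Δ = δ, substitute $s=s_t(\delta)$ in $s^ae^{-s}\,ds/s$. Since $|ds/s|=(\alpha/\beta)\,dt/t$, the joint law of $(Z_0,\Delta)$ is proportional to
$$t^{-1}s_t(\delta)^ae^{-s_t(\delta)}\,dt\;\mathbb P(\Delta\in d\delta).$$
This identifies the conditional law. The weight is positive, bounded and continuous in t, so dominated convergence gives weak continuity.

The last assertion holds for almost every t, by uniqueness of conditional laws and because f > 0. By (1) or (2), the joint density of the first n ratios of the chain is continuous in the starting point. By Scheffé's lemma, the finite-dimensional laws of the chain are also weakly continuous in t. Two continuous families that agree almost everywhere agree everywhere. ∎

## 4. Proof of Theorem 1

**The two chains.** Work first under the free start. Fix h > 0 and put $A_j=(T_{jh}/T_{(j-1)h})^\alpha$.

We claim that $A_1,\dots,A_n,T_{nh}$ are independent. By Lemma 2, $(A_1,\dots,A_{n-1})$ is independent of the state of (X,U) at time (n−1)h. By the Markov property of (X,U), it is then independent of the whole future, and in particular of $(A_n,T_{nh})$. Lemma 2 at time nh shows that $A_n$ and $T_{nh}$ are independent. The claim follows by induction.

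Put q = (j−1)h. Then $T_q^{-\alpha}=A_jT_{q+h}^{-\alpha}$, with independent factors. Lemma 2 gives $\mathbb E\,T_q^{-\alpha s}=\mu(q+s)/\mu(q)$ for s ≥ 0. Hence
$$\mathbb E A_j^s=\frac{\mu(q+h)}{\mu(q)}\cdot\frac{\mu(q+s)}{\mu(q+h+s)}.$$
The relation Γ(1+x) = xΓ(x) yields
$$\frac{\mu(x)}{\mu(x+1)}=\alpha\,\frac{\Gamma(\alpha+\alpha x)}{\Gamma(1+\alpha x)},\qquad
\frac{\mu(x)}{\mu(x+1/\alpha)}=\alpha\,\frac{\Gamma(1+x)}{\Gamma(x+1/\alpha)}.$$
Laws on [0,1] are determined by their moments. Therefore:

* for h = 1, $A_j^{1/\alpha}\sim\mathrm{Beta}(j\alpha,\beta)$;
* for h = 1/α, $A_j\sim\mathrm{Beta}(1+(j-1)/\alpha,\ \beta/\alpha)$.

Lemma 2 also gives the law of $T_{nh}$. Comparing with (K1) and (K2) shows that $(T_n)$ and $(T_{n/\alpha})$ are the two chains started from f.

Now apply Lemma 3 with a = 1, $S=X_0$, $\Delta=\Theta_0$ and Ξ = (G,E,ξ,η). Then $s_t=x_t$ and $\mathbb Q_t=\mathbb P_t$. This proves (a) and the first claim of (b).

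**The Markov property.** Work again under the free start. The past $(T_s)_{s\le q}$ carries the same information as $T_q$ together with $(T_s/T_q)_{s\le q}$. By Lemma 2, $(X_q,U_q)$ is independent of these ratios, and its law is the free initial law reweighted by a function of T. So its conditional law given the past of T is the initial law of $\mathbb P_{T_q}$.

Let F and F′ be bounded continuous functions of finitely many coordinates. The Markov property of (X,U) now gives, for almost every t,
$$\mathbb E_t\big[F((T_s)_{s\le q})\,F'(T_{q+\cdot})\big]=\mathbb E_t\big[F((T_s)_{s\le q})\;\mathbb E_{T_q}F'(T)\big].$$
Both sides are continuous in t by Lemma 3, so the identity holds for every t. This completes (b).

**Part (c).** Condition on $\Theta_0$. By Lemma 1, $\kappa=\inf\{2k(y):0<y\le\ell(\Theta_0)\}$ is positive. From (3),
$$\Theta_j\le\Theta_0\prod_{i\le j:\ \eta_i\le\kappa}\xi_i.$$
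By the strong law of large numbers, $\Theta_j$ decays exponentially almost surely.

Given the past, the probability that step j leaves the angle unchanged is at most $C\ell(\Theta_{j-1})$, again by Lemma 1. These probabilities have an almost surely finite sum. By the conditional Borel–Cantelli lemma, $\Theta_j=\xi_j\Theta_{j-1}$ for all large j. Thus $j^{-1}\log\Theta_j\to-1$.

Since $u\ell'(u)\sim\alpha\beta u^2$ and $j^{-1}\log E_j\to0$ almost surely, we obtain $j^{-1}\log(\sigma_j-\sigma_{j-1})\to2$. Hence $j^{-1}\log\sigma_j\to2$, and so N(q)/log q → ½.

Finally, take j = N(q). Since uℓ′(u) ≥ 2ℓ(u) and the angles are nonincreasing,
$$q\,\ell(U_q)\le\sigma_{j+1}\ell(\Theta_j)=\sum_{i=1}^{j+1}\frac{2E_i\,\ell(\Theta_j)}{\Theta_{i-1}\ell'(\Theta_{i-1})}\le\sum_{i=1}^{j+1}E_i=O(\log q).\qquad∎$$

From (4), part (c) and $X_q\sim\beta q$, we get almost surely
$$\Big(\frac{\alpha}{T_q}\Big)^{\alpha/\beta}=\frac{X_q}{\beta}\,e^{-\ell(U_q)/\beta}=\frac{X_q}{\beta}+O(\log q),\qquad T_q\sim\alpha q^{-\beta/\alpha}. \tag{8}$$
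This determines how many sticks a given accuracy requires.

**Corollary.** *Under PD(α|t), let $\tau_\varepsilon=\min\{n:1-\tilde P_1-\dots-\tilde P_n<\varepsilon\}$ and $n_\varepsilon=(\alpha/(t\varepsilon))^{\alpha/\beta}$. As ε → 0,*
$$\frac{\tau_\varepsilon-n_\varepsilon}{\sqrt{n_\varepsilon/\beta}}\Rightarrow\mathcal N(0,1).$$

*Proof.* The event $\{\tau_\varepsilon\le n\}$ equals $\{(\alpha/T_n)^{\alpha/\beta}>n_\varepsilon\}$. The walk $X_n/\beta$ has steps of mean 1 and variance 1/β. Apply (8) and the central limit theorem at $n=\lfloor n_\varepsilon+z\sqrt{n_\varepsilon/\beta}\rfloor$. ∎

## 5. Proof of Theorem 2

First let all the $g_N$ be independent, with $g_N\sim\mathrm{Gamma}(a_N)$. Then $H_N\sim\mathrm{Gamma}(N/(mp))$. Apply beta–gamma algebra within each residue class modulo d. It shows that the variables
$$B_N=\frac{H_N}{H_{N+d}}\sim\mathrm{Beta}\Big(\frac N{mp},\frac d{mp}\Big),\qquad N\ge1,$$
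are mutually independent. Cancelling factors in (6) and using p+d = m gives
$$\Big(\frac{Y_{N+p}}{Y_N}\Big)^p=\prod_{i=0}^{p-1}B_{N+p+im},\qquad
\Big(\frac{Y_{N+m}}{Y_N}\Big)^p=\prod_{j=1}^{m}B_{N+jp}. \tag{9}$$

We use the following consequence of Gauss's multiplication formula, obtained by comparing moments. For an integer c ≥ 1, a product of independent Beta((x+i)/c, y/c) variables, 0 ≤ i < c, has the law of the c-th power of a Beta(x,y) variable.

Put $W_n=Y_{np}/Y_{(n-1)p}$. By (9),
$$W_n^p=\prod_{i=0}^{p-1}B_{np+im}.$$
The indices np+im, for n ≥ 1 and 0 ≤ i < p, are distinct because gcd(p,m) = 1. So the $W_n$ are independent. Taking (c,x,y) = (p, nα, β) gives $W_n\sim\mathrm{Beta}(n\alpha,\beta)$.

Likewise, put $V_n=(Y_{nm}/Y_{(n-1)m})^\alpha$. By (9),
$$V_n^m=\prod_{j=1}^mB_{(n-1)m+jp}.$$
These indices are again distinct, so the $V_n$ are independent. Taking (c,x,y) = (m, 1+(n−1)/α, β/α) gives the beta laws in (K2).

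It remains to identify the joint law with $Y_0$. The strong law gives $H_N/N\to1/(mp)$. By (6), almost surely
$$Y_N\sim\alpha(N/p)^{-\beta/\alpha}.$$
Consequently,
$$Y_0=\lim_{n\to\infty}\frac{\alpha n^{-\beta/\alpha}}{W_1\cdots W_n}
=\lim_{n\to\infty}\frac{\alpha(n/\alpha)^{-\beta/\alpha}}{(V_1\cdots V_n)^{1/\alpha}}.$$
By Theorem 1 and (8), the starting points of D and $\hat D$ are the same functions of their respective ratios. With (K1) and (K2), this shows that $(Y_{np})$ and $(Y_{nm})$ have the laws of D and $\hat D$ started from f.

Finally, $S=g_1+\dots+g_K$ is Gamma(a) and is independent of the Dirichlet vector $\Delta=(g_1,\dots,g_K)/S$. By homogeneity, $Y_0=r(\Delta)S^{-\beta/\alpha}$. For N > K we have $a_N=d/(mp)=\beta/p$. Lemma 3, with $\Xi=(g_N)_{N>K}$, gives the theorem for every t. ∎

## 6. Proof of Theorem 3

Call a function of one variable *D-finite* if it solves a nonzero homogeneous linear differential equation with polynomial coefficients. We use three known results.

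**(H1) Holonomic distributions** ([B]; see [O, §§1–3]). For real polynomials $Q,P_j$ and exponents $\lambda_j\ge0$, the distribution $e^Q\prod_j(P_j)_+^{\lambda_j}$ is holonomic. Here exponent 0 means the indicator of $\{P_j>0\}$. Holonomicity is preserved by finite sums, by differentiation, and by integrating out variables in which the integrand decays exponentially, uniformly in the other variables. For each variable, a holonomic distribution is annihilated by a nonzero operator with polynomial coefficients that differentiates only in that variable.

**(H2) Harris–Sibuya** [HS]. If an analytic function y and its reciprocal 1/y are both D-finite, then y′/y is algebraic.

**(H3) Stable series and duality** ([Fe, §XVII.6], [Z]). We have $f(t)=\alpha t^{-1-\alpha}M(t^{-\alpha})$, where
$$M(z)=\sum_{j\ge0}\frac{(-z)^j}{j!\,\Gamma(1-\alpha-\alpha j)}$$
is entire. For α > ½, the function αM on ℝ is a spectrally negative stable density of index 1/α. In that case $M(-z)\sim Cz^{-1-1/\alpha}$ as z → +∞, with C > 0.

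Suppose that Φ exists and α ≠ ½.

**Step 1: f′/f is algebraic.** For t ∈ I put $F(t,s)=\mathbb P(t\,\Phi(t,\gamma)\le s)$. Let $c_i$ be the shape of $\gamma_i$, and choose an integer J with $Jc_i\ge1$ for all i. Substituting $\gamma_i=y_i^J$ gives
$$F(t,s)=\text{const}\cdot\int_{(0,\infty)^n}\mathbf 1_A(t,s,y)\prod_i y_i^{Jc_i-1}e^{-y_i^J}\,dy,$$
where A is semialgebraic. Almost everywhere, $\mathbf 1_A$ is a finite sum of products of indicators of strict polynomial inequalities. By (H1), F and $\partial_sF$ are holonomic.

By (1), on the open set {t ∈ I, 0 < s < t},
$$\partial_sF(t,s)=\frac{\alpha}{\Gamma(\beta)}\,\frac{(t-s)^{-\alpha}}{t}\,\frac{f(s)}{f(t)}.$$
Take an annihilating operator that differentiates only in t. Fix a small s > 0 at which its leading coefficient does not vanish identically in t. The factor $(t-s)^{-\alpha}/t$ has a rational logarithmic derivative, so removing it shows that 1/f is D-finite on an interval. Fixing t instead shows that f is D-finite on an interval. By analyticity, both equations hold on (0,∞). By (H2), f′/f is algebraic.

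**Step 2: $M=Pe^Q$ for real polynomials P and Q.** Put R(z) = zM′(z)/M(z). Then
$$tf'(t)/f(t)=-1-\alpha-\alpha R(t^{-\alpha}),$$
so $R(t^{-\alpha})$ is algebraic in t.

We have M(0) ≠ 0. Since α ≠ ½, also M′(0) = −1/Γ(1−2α) ≠ 0. Thus $R(t^{-\alpha})\sim C't^{-\alpha}$ as t → ∞, with C′ ≠ 0. By Puiseux's theorem, α is rational.

It follows that R is algebraic in z. It is also meromorphic on ℂ, hence rational. So M has finitely many zeros. Let P be the monic polynomial with these zeros, counted with multiplicity. Then M′/M − P′/P is rational and has no poles, so it is a polynomial. Integrating gives $M=Pe^Q$. As M is real on ℝ, we may take P and Q real, changing the sign of P if necessary.

**Step 3: contradiction.** Suppose α > ½. If $P(-z)e^{Q(-z)}$ tends to 0 as z → +∞, it does so faster than every power of z. This contradicts (H3).

Suppose α < ½. By the reflection formula, the j-th Taylor coefficient of M has modulus at most $\Gamma(\alpha(j+1))/(\pi j!)$. So M has order at most 1/β < 2, which forces deg Q ≤ 1. Then $\int_0^\infty e^{\lambda z}M(z)\,dz=\infty$ for large λ. But (K3) and (H3) give
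$$\int_0^\infty e^{\lambda z}M(z)\,dz=\sum_{j\ge0}\frac{\lambda^j\mu(j)}{j!}=\sum_{j\ge0}\frac{\lambda^j}{\Gamma(1+\alpha j)}<\infty.$$
Both cases are impossible, so α = ½. ∎

## References

[AP] D. Aldous, J. Pitman. The standard additive coalescent. *Ann. Probab.* 26 (1998), 1703–1726.

[B] I. N. Bernstein. The analytic continuation of generalized functions with respect to a parameter. *Funct. Anal. Appl.* 6 (1972), 273–285.

[Ce] A. Cerquetti. On two overlooked stick-breaking constructions of the normalized inverse Gaussian process. arXiv:2606.19306.

[Ch] Z. Chi. Complexity of exact sampling of the first passage of a stable subordinator. arXiv:2506.03047.

[F+] S. Favaro, A. Lijoi, C. Nava, B. Nipoti, I. Prünster, Y. W. Teh. On the stick-breaking representation for homogeneous NRMIs. *Bayesian Anal.* 11 (2016), 697–724.

[FLNT] S. Favaro, M. Lomeli, B. Nipoti, Y. W. Teh. On the stick-breaking representation of σ-stable Poisson–Kingman models. *Electron. J. Stat.* 8 (2014), 1063–1085.

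[Fe] W. Feller. *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. Wiley, 1971.

[GLM] J. I. González Cázares, F. Lin, A. Mijatović. Fast exact simulation of the first passage of a tempered stable subordinator across a non-increasing function. arXiv:2303.11964.

[GP] A. Gnedin, J. Pitman. Exchangeable Gibbs partitions and Stirling triangles. *Zap. Nauchn. Sem. POMI* 325 (2005), 83–102.

[HS] W. A. Harris, Y. Sibuya. The reciprocals of solutions of linear ordinary differential equations. *Adv. Math.* 58 (1985), 119–132.

[J13] L. F. James. Stick-breaking PG(α,ζ)-generalized gamma processes. arXiv:1308.6570.

[J19] L. F. James. Stick-breaking Pitman–Yor processes given the species sampling size. arXiv:1908.07186.

[JJA] W. Jedidi, Z. J. Jurek, J. Al Romian. Some characterizations of multiple selfdecomposability with extensions and an application to the Gamma function. arXiv:2103.10160.

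[JS] W. Jedidi, T. Simon. Further examples of GGC and HCM densities. arXiv:1312.2809.

[K] M. Kanter. Stable densities under change of scale and total variation inequalities. *Ann. Probab.* 3 (1975), 697–707.

[O] T. Oaku. Algorithms for integrals of holonomic functions over domains defined by polynomial inequalities. arXiv:1108.4853.

[P] J. Pitman. Poisson–Kingman partitions. In *Science and Statistics: A Festschrift for Terry Speed*, IMS, 2003, 1–34.

[PPY] M. Perman, J. Pitman, M. Yor. Size-biased sampling of Poisson point processes and excursions. *Probab. Theory Related Fields* 92 (1992), 21–39.

[Z] V. M. Zolotarev. *One-dimensional Stable Distributions.* AMS, 1986.
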